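\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Analysis of Static Pricing\\ for Single Sample Multi-unit Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with $k$ identical items sees one sample from each buyer's value distribution and posts the $k^{\text{th}}$ largest sample as a price. Nuti and Westbrook proved that this earns half of the optimal expected welfare, as Pashkovich and Sayutina had conjectured.

We give a short proof of their theorem. The prophet's expected welfare is exactly the expected sum of the values above the price, plus one correction term. Even in the worst arrival order, each value above the price is served with probability at least $\frac12$, and the lowest of them has enough probability to spare to pay for the correction. The proof uses only the symmetry of fair coins. The same approach also sharpens the known guarantee for posting the $r^{\text{th}}$ largest sample when $r<k$.
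\end{abstract}

\section{Introduction and motivation}

Suppose that $k$ copies of an item are for sale, and that buyers who each want one copy show up in sequence. The seller must serve or turn away each buyer on the spot. How much of the welfare available in hindsight can the seller secure?

A \emph{prophet inequality} answers this question by comparing the seller with a prophet who sees all values in advance. For one item and known independent distributions, the best possible \emph{competitive ratio} is $\frac12$ \cite{KS77}, and one posted price attains it \cite{SC84}. Static prices for $k$ items were studied in \cite{HKS07}, and the best one was determined in \cite{CDL24,JMZ22}.

Azar, Kleinberg and Weinberg \cite{AKW14} asked what remains possible when each distribution is replaced by a single sample. Rubinstein, Wang and Weinberg \cite{RWW20} showed that for one item, posting the largest sample still gives $\frac12$. Pashkovich and Sayutina \cite{PS23} obtained the same ratio for two items and the second largest sample through a detailed case analysis, and conjectured the general statement. Nuti and Westbrook \cite{NW24} proved the conjecture. Their argument, the only one we know for general $k$, combines two correlation inequalities with a long rearrangement of sums over order statistics. This leaves a natural question:
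\begin{quote}
\emph{Is there a direct reason why the $k^{\text{th}}$ largest sample earns half of the prophet's welfare?}
\end{quote}

\subsection{Our results}

There are $n\ge k$ buyers. Buyer $i$ has a \emph{value} $X_i$ and a \emph{sample} $Y_i$, both drawn from a continuous distribution $\mathcal D_i$ on $[0,\infty)$, and all $2n$ draws are independent.\footnote{Atoms can be handled by random tie-breaking, as in \cite{RWW20}. The proofs are unchanged.} As in \cite{NW24}, $X^j$ and $Y^j$ denote the $j^{\text{th}}$ largest value and sample. The algorithm has a parameter $r\le k$:
\begin{quote}
\textbf{Algorithm 1.} Post the price $T=Y^r$. While items remain, sell one to each arriving buyer whose value exceeds $T$.
\end{quote}
Let $\ALG$ be the total value of the buyers served. Our main contribution is a new proof of the following theorem.

\begin{theorem}[Nuti and Westbrook \cite{NW24}]\label{thm:half}
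For every $k\ge1$, Algorithm 1 with $r=k$ satisfies
\[
\EX[\ALG]\ \ge\ \frac12\,\EX\Big[\sum_{i=1}^k X^i\Big].
\]
\end{theorem}

Like the original proof, ours allows the arrival order to depend on all the values and samples, and it remains valid conditional on the unordered pairs $\{X_i,Y_i\}$.

As a by-product, we obtain a guarantee for the other choices of $r$.

\begin{theorem}\label{thm:r}
Let $1\le r\le k$ and $\beta=\Pr(Z\le k-1)$, where $Z\sim\mathrm{Binom}(r+k-1,\frac12)$. Algorithm 1 has competitive ratio at least
\[
\beta\cdot\frac{r-1+2^{-r}}{k}.
\]
For large $k$ and $r=\lfloor k-\sqrt{2k\log k}\rfloor$, this is at least $1-\sqrt{\frac{2\log k}{k}}-O\big(\frac1{\sqrt k}\big)$.
\end{theorem}

This implies Theorem 2 of \cite{NW24}, where the bound is $(r\beta-\gamma_r)/k$ with $\gamma_r=r\binom{2r-1}{r}/2^{2r-1}$. Our bound loses less than $1$ in place of $\gamma_r=\Theta(\sqrt r)$.\footnote{Our bound is at least $(r\beta-(1-2^{-r}))/k$. The sequence $\gamma_r$ begins $\frac12,\frac34,\frac{15}{16},\frac{35}{32}$ and increases, since $\gamma_{r+1}/\gamma_r=\frac{2r+1}{2r}$. Hence $\gamma_r\ge1-2^{-r}$ for all $r$.} The asymptotic ratio is due to \cite{NW24}, who also show that no static price based on one sample improves its $\sqrt{2\log k/k}$ term. We do not revisit that impossibility result.

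\subsection{Our techniques}

We use two standard reductions. We fix each buyer's two draws and let a fair coin decide which is the value \cite{AKW14,RWW20,CCES20}, and we credit the seller only with the $k$ lowest values above the price \cite{PS23,NW24}.

From there, Nuti and Westbrook count the sales above each level, splitting the count according to the ranks of the values. One range of ranks is handled by their Lemma 1, which in substance says that a value above the price is served with probability at least $\frac12$. The other range needs a comparison of the probabilities $\Pr(X^i>Y^j>X^k)$ for different $j$. They derive it from explicit binomial formulas and a unimodality argument, and then recombine the two ranges.

We avoid the split, the comparison and the recombination by changing the benchmark. Exchanging one buyer's value and sample shows that, in expectation, the prophet earns the sum of \emph{all} values above the price, plus one extra copy of the price if the buyer who supplied the price can afford it (Lemma \ref{lem:prophet}). Half of the first part is earned by the factor $\frac12$ just mentioned. We charge the second part to the lowest value above the price, which has probability to spare in precisely this situation (Lemma \ref{lem:seller}).

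The basic factor $\frac12$, Case 1 in our proof of Lemma \ref{lem:seller}, adapts the argument for Lemma 1 of \cite{NW24}, and we prove it in full. Letting a higher value pay for a shortfall just below it also has precedents, in the explicit calculations for $k=1$ \cite{RWW20} and $k=2$ \cite{PS23}. What we add is the identity in Lemma \ref{lem:prophet} and the extra term in Lemma \ref{lem:seller}, which make this accounting work for all $k$ at once.

\subsection{Further related work}

For $k=1$, other proofs of the guarantee appear in \cite{CFJ26,EK26,Z26}. Abdi et al.\ \cite{ABH26} obtain the ratio $\frac12$ from one sample on every matroid. Their algorithm is adaptive and assumes an oblivious arrival order, so their result does not imply Theorem \ref{thm:half}. Chawla and Dang \cite{CD26} obtain $\frac12$ for fractional knapsack in the fair coin model, by analyzing a randomized threshold rule of Nuti, Reiffenh\"auser and Sayutina.

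\section{The $k^{\text{th}}$ sample as price}

In this section the price is $T=Y^k$, and we prove Theorem \ref{thm:half}.

\subsection{Preliminaries}

Condition on the unordered pairs $\{X_i,Y_i\}$. Almost surely they consist of $2n$ distinct \emph{numbers}. Each buyer owns two numbers, and an independent fair coin decides which is the value and which is the sample. From now on, probabilities and expectations refer to these coins.

Call a number $z$ \emph{eligible} if it is a value and $z>T$. Call it \emph{safe} if, in addition, fewer than $k$ values lie strictly between $T$ and $z$. If there are $N$ eligible numbers, the safe ones are the smallest $\min\{N,k\}$ of them. The algorithm collects $\min\{N,k\}$ eligible numbers, so in every arrival order
\begin{equation}\label{eq:safe}
\ALG\ \ge\ \sum_{z\text{ safe}}z .
\end{equation}

Let $B$ be the event that the buyer whose sample is $T$ has a value above $T$. On $B$ there is at least one eligible number, and we write $L$ for the smallest. Thus $L>T$ on $B$.

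We need one lemma about the prophet and one about the seller. Both are proved in the appendix.

\begin{lemma}\label{lem:prophet}
For every number $z$,
\[
\Pr(z\text{ is among the $k$ largest samples})=\Pr(z\text{ is eligible})+\Pr(B,\ T=z).
\]
\end{lemma}

In words, a number is as likely to be an eligible value as to be a top sample, with one exception. When the smaller number of a pair becomes a value, its partner becomes a sample and may push the price above it.

\begin{lemma}\label{lem:seller}
For every number $z$,
\[
2\Pr(z\text{ is safe})\ \ge\ \Pr(z\text{ is eligible})+\Pr(B,\ L=z).
\]
\end{lemma}

An eligible $z$ is safe if, reading downward from $z$, the samples win a race against the values. The race is at worst fair. If the event $\{B,\ L=z\}$ is possible, then the samples have a head start.

\subsection{Proof of Theorem \ref{thm:half}}

\begin{proof}
Multiply both lemmas by $z$ and sum over all numbers. Using \eqref{eq:safe} and Lemma \ref{lem:seller}, then $L>T$, and then Lemma \ref{lem:prophet}, we get
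\[
2\,\EX[\ALG]\ \ge\ \EX\Big[\sum_{z\text{ eligible}}z\Big]+\EX[L\one_B]
\ \ge\ \EX\Big[\sum_{z\text{ eligible}}z\Big]+\EX[T\one_B]
\ =\ \EX\Big[\sum_{i=1}^kY^i\Big].
\]
Reversing all the coins shows that the right side equals $\EX\big[\sum_{i=1}^kX^i\big]$. Averaging over the pairs finishes the proof.
\end{proof}

\section{The $r^{\text{th}}$ sample as price}

We now prove Theorem \ref{thm:r}. Nothing in this section is needed for Theorem \ref{thm:half}.

\subsection{Preliminaries}

Keep the definitions of the previous section, but with $T=Y^r$. Inequality \eqref{eq:safe} still holds. Lemma \ref{lem:prophet} does not involve the supply, so it holds with $r$ in place of $k$. In place of Lemma \ref{lem:seller} we use the following estimate, also proved in the appendix. It is similar in spirit to the binomial comparison of \cite{NV23} used in \cite{NW24}.

\begin{lemma}\label{lem:beta}
For every number $z$, $\Pr(z\text{ is safe})\ge\beta\Pr(z\text{ is eligible})$.
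\end{lemma}

\subsection{Proof of Theorem \ref{thm:r}}

\begin{proof}
Take the larger number of each pair, and consider the $r$ largest of these. With probability $2^{-r}$ they are all samples. In that event $B$ fails and $T$ takes its largest possible value. Hence $\EX[T\one_B]\le(1-2^{-r})\EX[T]$. Since $T\le\frac1r\sum_{i\le r}Y^i$, Lemmas \ref{lem:beta} and \ref{lem:prophet} give
\[
\EX[\ALG]\ \ge\ \beta\Big(\EX\Big[\sum_{i=1}^rY^i\Big]-\EX[T\one_B]\Big)
\ \ge\ \beta\,(r-1+2^{-r})\,\EX\Big[\frac1r\sum_{i=1}^rY^i\Big].
\]
The average of the top $r$ samples is at least the average of the top $k$, which proves the first claim. For the second, $k-r\ge\sqrt{2k\log k}$, so Hoeffding's inequality gives
\[
1-\beta=\Pr(Z\ge k)\le\exp\Big(-\frac{(k-r+1)^2}{2(k+r-1)}\Big)\le\frac1{\sqrt k}.\qedhere
\]
\end{proof}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem:prophet}}

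Let $W$ count the samples above $z$ that belong to buyers other than the owner of $z$. It is independent of the owner's coin, so the left side of the lemma is $\frac12\Pr(W\le k-1)$.

If $z$ is the larger number of its pair, then $z$ is eligible exactly when it is a value and $W\le k-1$, and $T=z$ rules out $B$.

If $z$ is the smaller number, then whenever it is a value, its partner is one more sample above it. So $z$ is eligible exactly when it is a value and $W\le k-2$. The event $\{B,\ T=z\}$ occurs exactly when $z$ is a sample and $W=k-1$.

In both cases the right side is also $\frac12\Pr(W\le k-1)$.\qed

\subsection{Proof of Lemma \ref{lem:seller}}

Let $C$ be the set of buyers whose two numbers are both below $z$, and list their numbers as $c_1>c_2>\cdots$. To make the list long enough, include $k$ dummy buyers with distinct negative numbers. They affect neither the price nor any of our events.

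Fix the coins of all buyers outside $C$. We prove the lemma conditional on these coins. They decide whether $z$ is eligible, and if it is not, all three terms vanish. So suppose that $z$ is eligible, with $u<k$ samples above it, and put $d=k-u$. Then $T$ is the $d^{\text{th}}$ largest sample below $z$, and our goal is
\[
2\Pr(z\text{ is safe})\ \ge\ 1+\Pr(B,\ L=z).
\]
A buyer outside $C$ whose value is below $z$ must have a sample above $z$, so there are at most $u$ such buyers. Therefore
\begin{equation}\label{eq:race}
z\text{ is safe whenever fewer than $d$ of the $c_j$ are values above $T$.}
\end{equation}
Let $H_m$ be the event that at least half of $c_1,\dots,c_m$ are samples. Reversing the coins in $C$ exchanges ``more than half'' with ``less than half'', so
\begin{equation}\label{eq:sym}
2\Pr(H_m)=1+\Pr(\text{exactly half of }c_1,\dots,c_m\text{ are samples}).
\end{equation}

\paragraph{Case 1: $\Pr(B,\ L=z)=0$.}
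On $H_{2d-1}$, at least $d$ of $c_1,\dots,c_{2d-1}$ are samples and fewer than $d$ are values. So $T\ge c_{2d-1}$, and $z$ is safe by \eqref{eq:race}. By \eqref{eq:sym}, $2\Pr(H_{2d-1})=1$, as required.

\paragraph{Case 2: $\Pr(B,\ L=z)>0$.}
Consider the $d$ numbers immediately below $z$, a set that does not depend on the coins. On $\{B,\ L=z\}$ no value lies between $T$ and $z$, so these $d$ numbers are all samples and the last is $T$. The owner of $T$ then has a value of at least $L=z$, and so is outside $C$. Hence the $d$ numbers consist of $c_1,\dots,c_s$ for some $s<d$, together with $d-s$ numbers that our conditioning has fixed as samples. Since $c_1,\dots,c_s$ can all be samples at once, they have distinct owners, and
\[
\Pr(B,\ L=z)\le2^{-s}.
\]

On $H_{2s}$, the $d-s$ fixed samples and at least $s$ further samples lie between $c_{2s+1}$ and $z$. So $T>c_{2s+1}$, and at most $s<d$ of the $c_j$ are values above $T$. By \eqref{eq:race}, $z$ is safe.

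It remains to apply \eqref{eq:sym}. A buyer who owns two of $c_1,\dots,c_{2s}$ contributes one sample and one value. The remaining numbers have distinct owners, and we group them arbitrarily into $q\le s$ couples. With probability $2^{-q}\ge2^{-s}$ each couple contains exactly one sample, and then exactly half of $c_1,\dots,c_{2s}$ are samples. Thus
\[
2\Pr(z\text{ is safe})\ \ge\ 2\Pr(H_{2s})\ \ge\ 1+2^{-s}\ \ge\ 1+\Pr(B,\ L=z).
\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:beta}}

Define $C$ and the $c_j$ as above, fix the coins outside $C$, and suppose that $z$ is eligible, with $u<r$ samples above it. Let $m=k+r-2u-1$. If at least $r-u$ of $c_1,\dots,c_m$ are samples, then $T\ge c_m$ and at most $k-u-1$ of them are values. Buyers outside $C$ add at most $u$ values between $T$ and $z$, so $z$ is safe.

This condition says that, among $c_1,\dots,c_m$, the number of samples minus the number of values exceeds $b=r-k\le0$. Complete pairs cancel, so this difference is a sum $S_\ell$ of $\ell$ independent uniform signs, where $\ell\le k+r-1$ and $\ell\equiv k+r-1\pmod 2$. For every $j$ of this parity, $j+b$ is odd, and
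\[
\Pr(S_{j+2}>b)-\Pr(S_j>b)=\tfrac14\big(\Pr(S_j=b-1)-\Pr(S_j=b+1)\big)\le0,
\]
because $|b+1|\le|b-1|$. Hence $z$ is safe with conditional probability at least $\Pr(S_\ell>b)\ge\Pr(S_{k+r-1}>r-k)=\beta$.\qed

\end{document}
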